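\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Correcting for publication bias and \textit{p}-hacking\\ when effect sizes depend on standard errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small studies may report large effects because of publication bias and \textit{p}-hacking, or because their true effects are large. Existing corrections separate these explanations by specifying the form of the selection or by assuming that effects are independent of standard errors. We show that neither assumption is needed. Under two conditions that rarely fail, published estimates and standard errors determine the joint distribution of true effects and standard errors, although the selection function is unknown. In particular, unless the ratio of effect to standard error is independent of the standard error, identification holds for all but countably many values of the proportion of null effects. Neither condition can be dropped. We construct confidence intervals for the mean effect with finite-sample coverage under arbitrary dependence. If the bias levels off for extreme \textit{p}-values, their length generically decreases as a power of the number of studies. Otherwise it can be no better than logarithmic.
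\end{abstract}

\noindent\textbf{Keywords:} meta-analysis $\cdot$ publication bias $\cdot$ \textit{p}-hacking $\cdot$ small-study effects $\cdot$ identification

\section{Introduction}

A meta-analysis sees only the results that reach print. Editors favour significant results, which causes publication bias \citep{sterling}, and authors adjust their analyses to obtain them, which is called \textit{p}-hacking \citep{simmons}. Both make small studies report larger effects than large studies do. But small studies may also have larger true effects \citep{sterne}. Indeed, a researcher who does a power analysis creates such a dependence on purpose. Any correction for bias has to tell the two explanations apart.

One way to do so is to assume the dependence away. The selection models of \citet{iyengar} and \citet{hedges} use the same effect size distribution for all standard errors. \citet{andrews} proved that this independence identifies the publication probability and the effect size distribution nonparametrically. Their other identification result requires replications that are not themselves selected.

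Another way is to specify the selection. \citet{faridani24} and \citet{vu} leave the effects unrestricted, but take the publication probability from a parametric family such as a step function. \citet{chen} assume that it is constant on a known set of $z$-values. With neither kind of assumption one can still test for bias \citep{elliott}, although some forms of bias leave no trace in the pooled distribution of $z$-values \citep{faridani25}.

Models that include \textit{p}-hacking make stronger assumptions. \citet{moss} model it by truncation and fit it with a normal effect size distribution common to all studies. They ask whether it can be distinguished from publication bias, and leave a model with both mechanisms for future work. \citet{cai} identify a model with both mechanisms under a normality assumption and step function selection.

Here we leave both the selection function and the joint distribution of effects and standard errors nonparametric. We prove that this distribution is nevertheless identified, outside a small exceptional set (Theorems \ref{thm:main} and \ref{thm:generic}), and that the mean effect can be learned at a polynomial rate (Theorem \ref{thm:ci}). To our knowledge, these are the first such results that need no independence, no replications and no specified form of selection.

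The starting point is that a common selection function cancels from the ratio of the $z$-value densities of small and large studies. This cross-relation, and the role of common zeros in it, are known from blind identification of several channels \citep{xu}. \citet{gassiat} use zeros of entire functions to identify a deconvolution model with unknown noise. In our problem, the absence of common zeros leaves an unknown entire factor. The main work is to show that the factor is constant, and to make that conclusion stable.

Section \ref{sec:models} sets up the models and section \ref{sec:ident} treats identification. Confidence intervals are the subject of section \ref{sec:ci}. Section \ref{sec:examples} has two examples and section \ref{sec:remarks} some concluding remarks. The longer proofs are in the appendix.

\section{Models}\label{sec:models}

\subsection{Framework}

Each study that is carried out has a true effect $\theta$ and a standard error $\sigma$, drawn from an arbitrary distribution $H$ on $\R\times(0,\infty)$. Put $\lambda=\theta/\sigma$. Given $(\theta,\sigma)$, the honest $z$-value is $Z\sim N(\lambda,1)$. The estimate is $\sigma Z$ and the one-sided \textit{p}-value is $1-\Phi(Z)$. We write $P$ for the distribution of $(Z,\sigma)$, and $E$ and $\Pr$ refer to this unbiased population. The goal is to learn $H$, and in particular $\theta_0=E\theta$.

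For a Borel set $S\subset(0,\infty)$, define
\[
F_S(z)=E\big[e^{z\lambda-\lambda^2/2}\,1_S(\sigma)\big],\qquad z\in\C .
\]
This function is entire, and
\begin{equation}\label{eq:growth}
|F_S(x+iy)|\le F_S(x)\le e^{x^2/2}.
\end{equation}
With $\phi$ the standard normal density, $f_S=\phi F_S$ is the density of $P(dz\times S)$. We drop the subscript when $S=(0,\infty)$. Quantities that belong to a competing distribution $\tilde H$ carry a tilde. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{The distortion model}

The following scenario describes what we assume about the bias.
\begin{quote}
Carol collects the published studies on a topic. She does not know how the sample sizes were chosen, how the authors hacked or what the editors liked, but she trusts two things. First, there is a dull range of $z$-values that nobody hacks into, where the chance that a result is printed as it stands depends on its $z$-value alone. Second, extreme results are neither wiped out nor mass-produced.
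\end{quote}
Fix a known non-empty open interval $I$, the \emph{window}, which may be arbitrarily short. Let $Q$ be the distribution of the published pairs $(Z,\sigma)$. We call $Q$ a \emph{distortion} of $H$ if the following hold.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item On $I\times(0,\infty)$ we have $dQ=w(z)\,dP$ for some measurable $w>0$.
\item There are finite constants $b,\Gamma$ such that, on $\{|z|\ge b\}$, the $z$-marginal of $Q$ has a density between $f/\Gamma$ and $\Gamma f$.
\end{enumerate}
We say that $H$ is \emph{identified} if no distortion of $H$ is also a distortion of some $\tilde H\ne H$. The competitor may have its own $w$, $b$ and $\Gamma$.

Nothing is assumed between the window and the tails. Authors may pile results up at a significance threshold, and they may do so by manipulating standard errors.

\subsection{The combined publication bias and \textit{p}-hacking model}

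In the combined model of \citet{moss}, an author is honest with probability $\pi_0>0$. With probability $\pi_j>0$ the author instead reports a draw from $N(\lambda,1)$ truncated to $(c_j,\infty)$, where $c_1<\dots<c_J$. An editor then accepts with probability $w(z)$. Thus
\begin{equation}\label{eq:combined}
Q(dz\times S)\propto w(z)\,E\Big[\phi(z-\lambda)\Big\{\pi_0+\sum_{j=1}^J\frac{\pi_j1_{(c_j,\infty)}(z)}{\Phi(\lambda-c_j)}\Big\}1_S(\sigma)\Big]dz .
\end{equation}
We allow any $H$ and any measurable $w\le 1$ that is bounded away from zero. The case $J=0$ is pure publication bias.

\begin{prop}\label{prop:combined}
The distribution \eqref{eq:combined} is a distortion of $H$ for any window below all the thresholds $c_j$.
\end{prop}

\begin{proof}
Only the right tail in (A2) needs an argument, and only if $J\geq1$. For $z>c_J$ the term in braces is a decreasing function $A(\lambda)\ge1$, and the ratio of the marginal densities is proportional to $w(z)E[A(\lambda)\mid Z=z]$. This conditional expectation is non-increasing in $z$, by the monotone likelihood ratio. It is finite at $z=c_J+1$, because $e^{(c_J+1)\lambda-\lambda^2/2}/\Phi(\lambda-c_J)$ is bounded.
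\end{proof}

\section{The difference between bias and small-study effects}\label{sec:ident}

\subsection{Identification}

We use two conditions on $H$.
\begin{enumerate}[leftmargin=3em]
\item[(C)] The functions $F_S$ have no common zero in $\C$.
\item[(R)] For some $S$ with $\Pr(\sigma\in S)>0$, we have $\int_0^R\log(1/|F_S(iy)|)\,dy=o(R^2)$ as $R\to\infty$.
\end{enumerate}
Condition (C) asks that studies of different sizes differ in their distribution of $\lambda$ at least enough to move the zeros. Equivalently, there is no $z$ for which $E[e^{z\lambda-\lambda^2/2}\mid\sigma]$ vanishes almost surely. Two values of $\sigma$ can be enough. Condition (R) asks for a little roughness: the Fourier transform $F_S(iy)$ must decay, on average, more slowly than any exponential.

\begin{theorem}\label{thm:main}
Let $H$ satisfy (C).
\begin{enumerate}[label=(\roman*)]
\item No other distribution that satisfies (C) shares a distortion with $H$.
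\item If $H$ also satisfies (R), then no other distribution at all shares a distortion with $H$. That is, $H$ is identified.
\end{enumerate}
\end{theorem}

The theorem rests on the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:rigid}
Suppose that $\Pr(\sigma\in S)>0$, that $h$ is entire, and that $|h(z)F_S(z)|\le e^{(\Re z)^2/2}$ on $\C$. Then $\log|h(z)|\le3|z|^2+C$. If in addition (R) holds for this $S$ and $h$ is bounded on $\R$, then $h$ is constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q$ be a distortion of both $H$ and $\tilde H$. By (A1), $wf_S=\tilde w\tilde f_S$ and $wf=\tilde w\tilde f$ almost everywhere on $I$. Hence $F\tilde F_S=\tilde FF_S$ there, and so on all of $\C$. The meromorphic function $h=\tilde F/F$ therefore satisfies
\begin{equation}\label{eq:factor}
\tilde F_S=hF_S\qquad\text{for every }S.
\end{equation}
A pole of $h$ would be a zero of every $F_S$, so $h$ is entire by (C). On $\R$ it equals $\tilde f/f$, which is positive and continuous. By (A2) it is bounded above and away from zero there.

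In case (ii), $h$ is constant by \eqref{eq:growth} and Lemma \ref{lem:rigid}. In case (i), $h$ has no zeros, as $\tilde H$ satisfies (C). By the growth bound in the lemma and Hadamard's factorization theorem, $\log h$ is a polynomial. It is bounded on $\R$, so $h$ is again constant.

The function $y\mapsto F_S(iy)$ is the Fourier transform of $e^{-\lambda^2/2}\Pr(d\lambda,\sigma\in S)$. Thus \eqref{eq:factor} gives $\tilde H=hH$, and $h=1$ since both are probability distributions.
\end{proof}

\subsection{The exceptions are rare}

The two conditions are easy to verify in familiar cases. See the appendix for a proof.

\begin{prop}\label{prop:sufficient}
Condition (R) holds with $S=(0,\infty)$ if $\Pr(\theta=0)>0$, and also if $\lambda$ is bounded on one side. Condition (C) holds if $\theta$ is normal given $\sigma$, with any mean and variance functions. It also holds if $\theta$ is independent of $\sigma$ and the support of $\sigma$ has a limit point in $(0,\infty)$.
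\end{prop}

The last case is the independence setting of \citet{andrews}. For publication probabilities bounded away from zero, part (i) of Theorem \ref{thm:main} therefore extends their result. Part (ii) shows that, under (R), an independent truth is recovered without assuming independence.

We now turn to arbitrary dependence. Let $H_0$ be any distribution of $(\theta,\sigma)$ among the studies with $\theta\neq0$. Let $\nu$ be any distribution of $\sigma$ among the studies with $\theta=0$. If the proportion of null effects is $\gamma\in(0,1)$, the population is
\[
H_\gamma=(1-\gamma)H_0+\gamma\,\delta_0\otimes\nu .
\]
The variables $\lambda$ and $\sigma$ are independent under $H_\gamma$ exactly when they are independent under $H_0$ with $\sigma\sim\nu$. We call this the \emph{proportional case}, since the whole effect size distribution is then exactly proportional to the standard error.

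\begin{theorem}\label{thm:generic}
In the proportional case, no $H_\gamma$ is identified. In every other case, $H_\gamma$ satisfies (C) and (R), and is identified, for all but countably many $\gamma\in(0,1)$.
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{prop:sharp}(i) below. For the second, (R) holds by Proposition \ref{prop:sufficient}. Let $F^0_S$ belong to $H_0$, so that $F_S=(1-\gamma)F_S^0+\gamma\nu(S)$. Outside the proportional case, we can fix $S$ such that $F^0_S-\nu(S)F^0$ is not identically zero. This entire function has countably many zeros. If (C) fails for $H_\gamma$ at $z_0$, then $z_0$ is one of them, and it determines $\gamma$ through $\gamma/(1-\gamma)=-F^0(z_0)$.
\end{proof}

In the combined model, the two sources of bias can also be separated from each other.

\begin{cor}\label{cor:separate}
Exclude the proportional case. Suppose that under $H_0$ the support of $\lambda$ is bounded below and has a finite limit point. Fix $w$, $(c_j)$ and $(\pi_j)$. For all but countably many $\gamma$, the distribution \eqref{eq:combined} with $H=H_\gamma$ determines, within that model, $H_\gamma$, $(c_j)$, $(\pi_j)$, and $w$ almost everywhere up to a constant factor.
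\end{cor}

\begin{proof}
Take a second set of parameters with the same $Q$. For all but countably many $\gamma$, Proposition \ref{prop:combined} and Theorem \ref{thm:generic} give $\tilde H=H_\gamma$.

Let $A$ and $\tilde A$ be the terms in braces in \eqref{eq:combined} for large $z$. They are bounded above and away from zero on the support of $\lambda$. With a window above all thresholds, $Q$ is therefore a distortion of both $AH_\gamma$ and $\tilde AH_\gamma$, after normalization. The first of these is a mixture of the normalized $AH_0$ and $\delta_0\otimes\nu$. It is not in the proportional case, and its null proportion is strictly increasing in $\gamma$. After discarding countably many more $\gamma$, it satisfies (C) and (R), which do not involve the window.

Hence $A\propto\tilde A$ on the support of $\lambda$, and on $\R$ by analyticity. Letting $\lambda\to\infty$ gives $A=\tilde A$. The functions $1$ and $1/\Phi(\lambda-c)$, $c\in\R$, have different orders of growth as $\lambda\to-\infty$, so they are linearly independent. The thresholds and their probabilities thus agree, and \eqref{eq:combined} gives $w\propto\tilde w$.
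\end{proof}

\subsection{The conditions are needed}

The next proposition, proved in the appendix, shows how identification can fail.

\begin{prop}\label{prop:sharp}
\begin{enumerate}[label=(\roman*)]
\item If $\lambda$ is non-constant and independent of $\sigma$, then $H$ is not identified.
\item Let $\sigma$ take finitely many values. Suppose that each conditional distribution of $\theta$ is supported on a non-degenerate compact interval, and dominates a positive multiple of Lebesgue measure there. Then $H$ is identified if and only if (C) holds.
\item Let $\sigma$ be uniform on $[1,2]$, and let $\theta$ be independent of $\sigma$ and either non-degenerate normal or standard Cauchy. Then (C) holds, but $H$ is not identified. In the Cauchy case, the integral in (R) with $S=(0,\infty)$ is $O(R^2)$.
\end{enumerate}
\end{prop}

By (i), heterogeneous effects are never identified when $\sigma$ is constant. By (iii), the $o(R^2)$ in (R) cannot be weakened to $O(R^2)$.

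\section{Confidence intervals}\label{sec:ci}

\subsection{Settings}

We observe $n$ independent draws from $Q$. From now on, $b>0$ and $\Gamma>1$ are fixed and known, and the window contains $(-\infty,0)$. This is the case in \eqref{eq:combined} with the usual one-sided thresholds. Let $\M$ be the set of pairs $(H,Q)$ that satisfy (A1) and (A2) with these constants, and for which
\[
\Gamma^{-1}\le w\le\Gamma\ \text{ on }I,\qquad \Pr(\Gamma^{-1}\le\sigma\le\Gamma)=1,\qquad E\theta^2\le\Gamma .
\]
Without a bound on the parameters, no confidence set has guaranteed finite size even in the normal model \citep{moss22}. For $\beta>0$, let $\M_\beta\subset\M$ contain the pairs whose bias levels off in the tails:
\begin{enumerate}[leftmargin=3em]
\item[(A3)] There are $\kappa_+,\kappa_-\in[\Gamma^{-1},\Gamma]$ such that, on $\{\pm z\ge b\}$, we have $Q\ll P$ and $|dQ/dP-\kappa_\pm|\le\Gamma e^{-\beta z^2}$.
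\end{enumerate}
The limits $\kappa_\pm$ are unknown. In terms of the \textit{p}-value, (A3) is H\"older continuity at $0$ and $1$, with an exponent that may be arbitrarily small.

\begin{prop}\label{prop:A3}
In model \eqref{eq:combined}, let $w$ be H\"older continuous at $0$ and $1$ as a function of the \textit{p}-value. Suppose that either $J=0$, or $\Pr(x\le\lambda\le2x\mid\sigma)\ge e^{-Lx^2}$ for some constant $L>0$ and all $x\ge L$. Then (A3) holds for suitable $b$, $\Gamma$ and $\beta$.
\end{prop}

Let $\|Q-\tilde Q\|$ be the supremum of $|Q(B)-\tilde Q(B)|$ over rectangles $B$, meaning products of two intervals. Let $Q_n$ be the empirical distribution, and put
\[
\varepsilon_n=\big[32n^{-1}\log\{8(n+1)^4/\alpha\}\big]^{1/2}.
\]
By the Vapnik--Chervonenkis inequality \citep[Theorem 12.5]{devroye}, the event $\mathcal E_n=\{\|Q_n-Q\|\le\varepsilon_n\}$ has probability at least $1-\alpha$. Define $\mathcal C_n(\M)$ to be the convex hull of
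\[
\{\tilde\theta_0:(\tilde H,\tilde Q)\in\M,\ \|\tilde Q-Q_n\|\le\varepsilon_n\},
\]
and define $\mathcal C_n(\M_\beta)$ likewise. This is the $F$-localization method of \citet{ignatiadis}. If the truth belongs to the class used, the interval contains $\theta_0$ on $\mathcal E_n$. Its coverage is thus at least $1-\alpha$ for every $n$, whether or not $H$ is identified. In particular, the user does not have to check (C) or (R).

\subsection{Results}

Split the studies into $S_1=(0,\sigma_*]$ and $S_2=(\sigma_*,\infty)$, and write $F_j=F_{S_j}$. The split is used only in the analysis. A quantitative form of (C) is
\begin{equation}\label{eq:Cstar}
\inf_{z\in\C}\ e^{K|z|^2}\big(|F_1(z)|+|F_2(z)|\big)>0,\qquad\text{for some }K\geq0.
\end{equation}

\begin{theorem}\label{thm:ci}
\begin{enumerate}[label=(\roman*)]
\item Let $(H,Q)\in\M$ with $H$ identified. There are numbers $r_n\to0$ such that $\mathcal C_n(\M)$ has length at most $r_n$ on $\mathcal E_n$.
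\item Let $(H,Q)\in\M_\beta$, where $H$ satisfies \eqref{eq:Cstar}, and (R) with $S=(0,\infty)$. Then $\mathcal C_n(\M_\beta)$ has length at most $Cn^{-a}$ on $\mathcal E_n$. The exponent $a>0$ depends only on $K$ and $\beta$, while $C$ may also depend on $H$, $b$, $\Gamma$ and $\alpha$.
\item Let $H_0$ be arbitrary, and let $\nu_j$ be any distribution on $S_j$. For Lebesgue almost all $\gamma_1,\gamma_2>0$ with $\gamma_1+\gamma_2<1$, the distribution
\[
H=(1-\gamma_1-\gamma_2)H_0+\gamma_1\,\delta_0\otimes\nu_1+\gamma_2\,\delta_0\otimes\nu_2
\]
satisfies \eqref{eq:Cstar} with $K=5$, and (R) with $S=(0,\infty)$.
\end{enumerate}
\end{theorem}

So one exponent, depending on $\beta$ alone, serves for every form of dependence and almost all proportions of nulls among large and small studies. The next result shows that (A3) cannot be removed and that the exponent must depend on $\beta$, even for a literature with no bias. The proofs for this section are in the appendix.

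\begin{prop}\label{prop:lower}
Let $(H,P)\in\M$, with $\theta$ bounded, $E\theta^2<\Gamma$ and $\operatorname{Cov}(\sigma Z,Z)\ne0$, and let the data come from $Q=P$. Any intervals with coverage at least $1-\alpha$ throughout $\M$ have length at least $c(\log n)^{-1/2}$, for some $c>0$, with probability at least $1-2\alpha-o(1)$. For $\M_\beta$ the same holds with length $n^{-2\beta-o(1)}$.
\end{prop}

The covariance equals $E\sigma+\operatorname{Cov}(\theta,\lambda)$, which is positive if, for instance, $\theta$ and $\sigma$ are independent.

\section{Examples}\label{sec:examples}

\subsection{Power analysis}

Suppose that a proportion $\gamma$ of treatments have no effect, and that the others have positive effects with an arbitrary distribution. Each researcher runs an unpublished pilot study with result $Y\sim N(\theta,v)$, and chooses $\sigma=s(Y)$ for a non-constant monotone function $s$. The usual rule for $80\%$ power is $s(y)=y/2.8$, restricted to a feasible range. Small studies then have larger true effects, which a method that assumes independence can mistake for bias.

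For every $y$, the probability that $Y>y$ is strictly larger for effective treatments than for null ones. The distribution of $\sigma$ therefore differs between the two kinds, so we are not in the proportional case. By Theorem \ref{thm:generic}, $H$ is identified for all but countably many $\gamma$. The meta-analyst does not need to know $v$ or $s$, or even that pilot studies were used.

\subsection{Normal random effects}

Let $\theta$ be normal and independent of $\sigma$, which is uniform on $[1,2]$. By Proposition \ref{prop:sharp}(iii), this textbook model is one of the exceptions. Its density is so smooth that it can absorb a ripple in the selection function. Now replace a proportion $\gamma>0$ of the effects by zero, independently of $\sigma$. Proposition \ref{prop:sufficient} gives both (C) and (R), so the model is identified against all dependent alternatives for every such $\gamma$, however small.

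\section{Concluding remarks}\label{sec:remarks}

Genuine small-study effects and selective reporting leave different traces in a literature, and apart from rare exceptions one cannot imitate the other exactly. The proof of Theorem \ref{thm:main} uses $\sigma$ only as a label for groups of studies. If editors react to the standard error as well, one can apply the theorem among studies with the same $\sigma$, using as the label any moderator that the editors ignore.

Our results have limits. They use exact normality of the honest $z$-values. Assumption (A1) excludes forms of hacking in which the fate of a result in the window depends on the true effect, such as reporting the best of a fixed number of attempts. The exponent given by the proof of Theorem \ref{thm:ci} is very small and does not match Proposition \ref{prop:lower}, and the constant is not uniform in $H$. The results therefore concern large collections of studies, and give no assurance for a meta-analysis of ordinary size. Finding the best exponent and computing the intervals efficiently are open problems.

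\section*{Appendix}

We use standard facts about entire and subharmonic functions, for which see \citet{levin} and \citet{ransford}. The Phragm\'en--Lindel\"of principle is used in the following form. If $u$ is subharmonic in a sector of opening $\pi/k$, has boundary values at most $M$, and satisfies $u(z)\le o(|z|^k)$, then $u\le M$. Its role here resembles that in the uncertainty principle of \citet{hardy}.

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
We may assume $h\not\equiv0$. Put $\ell(y)=-\log|F_S(iy)|$, which is even and non-negative, and $\Lambda(R)=\int_0^R\ell$. The function $p(\zeta)=(\Re\zeta)^2/2-\log|F_S(\zeta)|$ is non-negative by \eqref{eq:growth}, and $\log|h|\le p$.

Given $z\in\C$ and $y_1\in\R$, consider the circle with centre $iy_1$ and radius $2|z-iy_1|$. Since $\log|F_S|$ is subharmonic, the mean of $p$ on this circle is at most $|z-iy_1|^2+\ell(y_1)$. The Poisson kernel at $z$ is at most $3$. Hence
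\begin{equation}\label{eq:key}
\log|h(z)|\le3|z-iy_1|^2+3\ell(y_1).
\end{equation}
Taking $y_1=0$ proves the first claim. Now assume (R) and that $h$ is bounded on $\R$. We improve the growth bound twice.

\emph{Step 1: $\log|h(z)|\le o(|z|^2)$.} For $|y|\ge1$ there is a $y_1$ within $|y|^{1/2}$ of $y$ such that $\ell(y_1)\le|y|^{-1/2}\Lambda(2|y|)\le C|y|^{3/2}$. For $|y|<1$ take $y_1=0$. Then \eqref{eq:key} gives
\[
\log|h(x+iy)|\le3x^2+C(1+|y|^{3/2}).
\]
The indicator $k(\vartheta)=\limsup_{r\to\infty}r^{-2}\log|h(re^{i\vartheta})|$ thus satisfies $k(\vartheta)\le3\cos^2\vartheta$. Also $k(0)\le0$, as $h$ is bounded on $\R$. For $0<\vartheta<\psi<\pi/2$, trigonometric convexity of the indicator \citep[Lecture 8]{levin} gives
\[
k(\vartheta)\le\frac{k(0)\sin2(\psi-\vartheta)+k(\psi)\sin2\vartheta}{\sin2\psi}\le\frac32\cot\psi .
\]
Letting $\psi\uparrow\pi/2$ shows that $k\le0$ on the first quadrant. The other quadrants are treated in the same way. The type of $h$ with respect to order two is the maximum of $k$, so it is zero.

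\emph{Step 2: $\log|h(z)|\le o(|z|)$.} The function $U(\zeta)=\log|h(\zeta^{1/2})|$ is subharmonic in the upper half-plane, with $U(\zeta)\le o(|\zeta|)$. Its positive part $U^+$ is continuous up to the boundary and bounded on the positive axis. It satisfies $U^+(-y^2)\le\ell(y)$, so its Poisson integral converges by (R). By Phragm\'en--Lindel\"of, this integral majorizes $U$. At $\zeta=ir^2$ we get
\[
\log|h(re^{i\pi/4})|\le C+\frac2\pi\int_0^\infty\frac{r^2y\,\ell(y)}{r^4+y^4}\,dy
\le C+\frac{\Lambda(r)}r+\sum_{m\ge0}\frac{\Lambda(2^{m+1}r)}{8^mr}=o(r).
\]
The same holds on the other three diagonal rays. For each $\epsilon>0$, the function $h(z)e^{-\epsilon z}$ is therefore bounded on the boundary of $\{|\arg z|\le\pi/4\}$. By Step 1 and Phragm\'en--Lindel\"of, it is bounded inside. Rotating this argument to the other three sectors gives $\log|h(z)|\le o(|z|)$.

Finally, Phragm\'en--Lindel\"of in the upper and lower half-planes shows that $h$ is bounded on $\C$. It is constant by Liouville's theorem.
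\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sufficient}]
Put $\ell(y)=-\log|F(iy)|$. Suppose that $m=\Pr(\theta=0)>0$. As $T\to\infty$,
\[
\frac1{2T}\int_{y-T}^{y+T}F(iv)\,dv=E\Big[e^{iy\lambda-\lambda^2/2}\frac{\sin T\lambda}{T\lambda}\Big]\to m
\]
uniformly in $y$. Fix $T$ such that every interval of length $2T$ contains a point $y_1$ with $|F(iy_1)|\ge m/2$. On the disc of radius $8T$ about $iy_1$ we have $|F|\le e^{32T^2}$. By Jensen's formula, the number of zeros $z_k$ in the concentric disc of radius $4T$ is bounded uniformly in $y_1$. Dividing by their Blaschke product and applying Harnack's inequality gives
\[
-\log|F(z)|\le C+\sum_k\log\frac{8T}{|z-z_k|},\qquad|z-iy_1|\le2T .
\]
The integral of $\ell$ over an interval of length $2T$ is thus uniformly bounded, and $\int_0^R\ell=O(R)$.

If $\lambda\ge-M$, then $e^{Mz}F(z)$ is bounded on $\{\Re z\le0\}$. A non-zero bounded analytic function on a half-plane has a finite logarithmic integral. So $\int\ell(y)(1+y^2)^{-1}dy<\infty$, and (R) follows by dominated convergence. The case $\lambda\le M$ is symmetric.

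If $\theta$ is conditionally normal, $E[e^{z\lambda-\lambda^2/2}\mid\sigma]$ is the exponential of a polynomial and has no zeros. Under independence, it is the value at $s=1/\sigma$ of $s\mapsto Ee^{zs\theta-s^2\theta^2/2}$. For fixed $z$ this function is analytic on $\{|\arg s|<\pi/4\}$ and tends to $1$ as $s\downarrow0$. Its zeros have no limit point in $(0,\infty)$, so it cannot vanish on the whole support of $1/\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
To disprove identification, it suffices to find a finite positive measure $\tilde H$ that satisfies \eqref{eq:factor} on $\R$, with $h$ non-constant and bounded above and away from zero. After normalization we have $\tilde H\ne H$, and every distortion of $H$ is a distortion of $\tilde H$.

(i) Take $d\tilde H=v(\lambda)\,dH$, where $1\le v\le2$ and $v(\lambda)$ is not almost surely constant. By independence, \eqref{eq:factor} holds with $h(z)=E[v(\lambda)\mid Z=z]$. This $h$ is not constant, since $\tilde H$ is not a multiple of $H$.

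(ii) Condition (R) holds by Proposition \ref{prop:sufficient}, so (C) is sufficient. Conversely, let $z_0$ be a common zero, which cannot be real. For each value $s$ of $\sigma$, write $F_{\{s\}}(z)=\int e^{z\lambda}d\mu_s(\lambda)$, where $\mu_s$ has support $[a_s,b_s]$. Since $F_{\{s\}}(z_0)=0$, Fubini's theorem gives
\[
\frac{F_{\{s\}}(z)}{z-z_0}=\int_{a_s}^{b_s}e^{z\lambda}k_s(\lambda)\,d\lambda,\qquad
k_s(\lambda)=e^{-z_0\lambda}\int_{(\lambda,b_s]}e^{z_0t}\,d\mu_s(t).
\]
The $k_s$ are bounded. For small $\epsilon>0$, the measures $d\mu_s+\epsilon\Re k_s\,d\lambda$ on $[a_s,b_s]$ are therefore positive. They define an $\tilde H$ with $h(x)=1+\epsilon\Re\{1/(x-z_0)\}$.

(iii) Condition (C) holds by Proposition \ref{prop:sufficient}. Put $a=1/4$. In both cases the conditional density $g_\sigma$ of $\lambda$ is analytic near the strip $|\Im\lambda|\le a$. It satisfies $|g_\sigma(\lambda-iv)|\le Cg_\sigma(\lambda)$ for real $\lambda$ and $|v|\le a$, uniformly in $\sigma$. Shifting the contour gives
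\[
\int\phi(x-\lambda)e^{ia\lambda+a^2/2}g_\sigma(\lambda-ia)\,d\lambda=e^{iax}\int\phi(x-\lambda)g_\sigma(\lambda)\,d\lambda .
\]
For small $\epsilon>0$, the functions $g_\sigma(\lambda)+\epsilon\Re\{e^{ia\lambda+a^2/2}g_\sigma(\lambda-ia)\}$ are positive. They define an $\tilde H$ with $h(x)=1+\epsilon\cos ax$. In the Cauchy case, with $N$ an independent standard normal variable,
\[
F(iy)=Ee^{i(y+N)\lambda}=Ee^{-|y+N|/\sigma}\ge e^{-|y|}Ee^{-|N|},
\]
which proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A3}]
H\"older continuity gives $|w(z)-w(\pm\infty)|\le Ce^{-\beta z^2}$ for large $\pm z$ and some $\beta>0$. It remains to bound $E[A(\lambda)-1\mid Z=z,\sigma]$ in the same way when $J\ge1$ and $z\to\infty$. Put $\delta=1/\{8(L+2)\}$. The assumption at $x=4\delta z$ gives
\[
E[e^{z\lambda-\lambda^2/2}\mid\sigma]\ge e^{zx-(L+2)x^2}=e^{2\delta z^2}.
\]
For $\lambda\le\delta z$ we have $A(\lambda)e^{z\lambda-\lambda^2/2}\le Ce^{\delta z^2}$. This is clear for $\lambda\geq0$, and for $\lambda<0$ it follows from the last line of the proof of Proposition \ref{prop:combined}. Such $\lambda$ contribute at most $Ce^{-\delta z^2}$. For $\lambda>\delta z$ we have $A(\lambda)-1\le Ce^{-\delta^2z^2/3}$.
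\end{proof}

For Theorem \ref{thm:ci} we need the two-constants theorem for a slit disc. There is an absolute constant $a_0\in(0,1)$ with the following property. Let $M,m\ge0$. Let $u$ be subharmonic near $\{|z|\le3r\}$, at most $M$ on this disc, and at most $-m$ on some segment $\{te^{i\vartheta}:r\le t\le2r\}$. Then
\begin{equation}\label{eq:two}
u(z)\le M-a_0m,\qquad|z|\le r .
\end{equation}
Here $a_0$ is the minimum over $|z|\le r$ of the harmonic measure of the segment. The next lemma takes the place of Lemma \ref{lem:rigid} in the quantitative argument.

\begin{lemma}\label{lem:quant}
Given $K\ge0$ and $\beta>0$, there is a $\delta\in(0,1/3)$ with the following property. Let $u$ be a positive multiple of $\log|g|$, with $g$ analytic near the closed unit disc. If
\[
u(z)\le K|z|^2\ \ (|z|\le1),\qquad u(x)\le-\beta x^2\ \ (0\le x\le1),\qquad\int_0^1u^+(iy)\,dy\le\delta^4,
\]
then $u(z)\le-\delta^2$ for $|z|\le\delta$.
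\end{lemma}

\begin{proof}
The function $\Psi(\zeta)=\pi^{-1}\Im(\zeta\log\zeta)-\Re\zeta$ is harmonic on the upper half of the unit disc and continuous on its closure. It equals $-\zeta$ on $[0,1]$, vanishes on $[-1,0]$, and is at least $-1$ on the semicircle. So the subharmonic function $V(\zeta)=u(\zeta^{1/2})-\beta\Psi(\zeta)$ is at most $0$ on $[0,1]$, at most $u^+(iy)$ at $-y^2$, and at most $K+\beta$ on the semicircle.

Seen from $it^2$, the harmonic measure of the semicircle is $(4/\pi)\arctan t^2\le2t^2$. On $[-1,0]$ the harmonic measure is dominated by the Poisson kernel of the half-plane, which is at most $1/(\pi t^2)$. Since $\Psi(it^2)=(2/\pi)t^2\log t$, we obtain
\[
u(te^{i\pi/4})\le t^2\Big\{\frac{2\beta}\pi\log t+2(K+\beta)\Big\}+\frac{\delta^4}{t^2}.
\]
Choose $\delta$ so small that the term in braces is at most $-1-(9K+1)/a_0$ for $t\le2\delta$. Then $u(te^{i\pi/4})\le-(9K+1)\delta^2/a_0$ for $\delta\le t\le2\delta$. Now apply \eqref{eq:two} with $r=\delta$ and $M=9K\delta^2$.
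\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}(i)]
On $\mathcal E_n$, every pair used in the interval satisfies $\|\tilde Q-Q\|\le2\varepsilon_n$. It suffices to show that the mean effects converge to $\theta_0$ whenever $(H_k,Q_k)\in\M$ and $\|Q_k-Q\|\to0$.

Every subsequence has a further subsequence along which $H_k\to\tilde H$ weakly and $w_k\to\tilde w$ weak-$*$ in $L^\infty(I)$, with $\Gamma^{-1}\le\tilde w\le\Gamma$. The means converge to $\tilde\theta_0$, as the second moments are bounded. For bounded continuous $\psi$, the functions $E_k[\phi(z-\lambda)\psi(\sigma)]$ converge pointwise and boundedly to $\tilde E[\phi(z-\lambda)\psi(\sigma)]$. Also $Q_k\to Q$ weakly. For continuous $\chi$ with compact support in $I$, we may therefore pass to the limit in (A1) and get
\[
\int\chi(z)\psi(\sigma)\,dQ=\int\chi(z)\psi(\sigma)\tilde w(z)\,d\tilde P .
\]
The inequalities in (A2) pass to the limit on $\{|z|>b\}$ in the same way. So $Q$ is a distortion of $\tilde H$, and $\tilde H=H$.
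\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}(ii)]
Let $(\tilde H,\tilde Q)\in\M_\beta$ and $\|\tilde Q-Q\|\le\varepsilon$. We show that $|\tilde\theta_0-\theta_0|\le C\varepsilon^{a'}$ for small $\varepsilon$, where $a'>0$ depends only on $K$ and $\beta$. The claim follows on taking $\varepsilon=2\varepsilon_n$. All constants are uniform in $(\tilde H,\tilde Q)$. We use repeatedly that $f_S$ and $\tilde f_S$ have supremum, total variation and Lipschitz constant at most $1$ on $\R$, and that $F(x)\ge f(x)\ge e^{-x^2}/C$.

\emph{Step 1: the cross-relation holds approximately on a large disc.} For an interval $S$, put $D_S=F\tilde F_S-\tilde FF_S$ and $d_S=\phi^2D_S=f\tilde f_S-\tilde ff_S$. On $(-\infty,0)$,
\[
wd_S=(wf-\tilde w\tilde f)\tilde f_S-(wf_S-\tilde w\tilde f_S)\tilde f .
\]
The integral of either bracket over any subinterval of $(-\infty,0)$ is at most $\varepsilon$ in absolute value. Multiplying by $d_S$ and integrating by parts gives $\int_{-\infty}^0wd_S^2\le C\varepsilon$. Since $w\ge1/\Gamma$ and $d_S$ is Lipschitz, $|d_S|\le C\varepsilon^{1/3}$ on $(-\infty,0]$.

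By \eqref{eq:growth}, $|d_S(z)|\le e^{|z|^2}$ on $\C$. Apply \eqref{eq:two} to $\log|d_S|$, and use $|\phi(z)|^{-2}\le2\pi e^{|z|^2}$. This gives $|D_S(z)|\le Ce^{10r^2}\varepsilon^{a_0/3}$ for $|z|\le r$. With $a_1=a_0/33$, we have uniformly in $S$
\begin{equation}\label{eq:D}
|D_S(z)|\le C\varepsilon^{a_1},\qquad|z|^2\le a_1\log(1/\varepsilon).
\end{equation}
Define $R$ by $\varepsilon^{a_1}=e^{-(16K+\beta+10)R^2}$. Then \eqref{eq:D} holds for $|z|\le2R$.

\emph{Step 2: the tails.} Let $x\ge b$, and compare the $Q$- and $\tilde Q$-probabilities of $\{x\le Z\le x+\varepsilon^{1/2}\}$. By (A2) and the Lipschitz bound, $\tilde f(x)\le\Gamma^2f(x)+C\varepsilon^{1/2}$. By (A3) it follows that
\[
|\tilde\kappa_+\tilde f(x)-\kappa_+f(x)|\le C\varepsilon^{1/2}+Ce^{-\beta x^2}f(x).
\]
The left tail is the same. Put $\rho_\pm=\kappa_\pm/\tilde\kappa_\pm\in[\Gamma^{-2},\Gamma^2]$. Since $\varepsilon^{1/2}\le e^{-(\beta+1)R^2}$,
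\begin{equation}\label{eq:tails}
|\tilde f(x)/f(x)-\rho_\pm|\le Ce^{-\beta x^2},\qquad b\le\pm x\le R .
\end{equation}

\emph{Step 3: an analytic approximate quotient.} We correct a smooth quotient by solving a $\bar\partial$-equation, a device taken from \citet{hormander}. For $j=1,2$ put $G_j=\tilde F_j-\rho_+F_j$. Then $F_2G_1-F_1G_2=D$, where $D=D_{S_1}$. Define
\[
W=|F_1|^2+|F_2|^2,\qquad g_0=(\overline{F_1}G_1+\overline{F_2}G_2)/W .
\]
Direct calculation gives
\[
G_1-F_1g_0=\frac{\overline{F_2}D}W,\qquad G_2-F_2g_0=-\frac{\overline{F_1}D}W,\qquad
\bar\partial g_0=\frac{\overline{(F_1'F_2-F_2'F_1)}\,D}{W^2}.
\]
On $|z|\le2R$ we have $|F_j|\le e^{2R^2}$ and, by Cauchy's estimate, $|F_j'|\le Ce^{4R^2}$. By \eqref{eq:Cstar}, $1/W\le Ce^{8KR^2}$ there. Hence $|\bar\partial g_0|\le Ce^{-(\beta+4)R^2}$. The function
\[
g(z)=g_0(z)-\frac1\pi\int_{|\zeta|\le2R}\frac{\bar\partial g_0(\zeta)}{z-\zeta}\,d^2\zeta,
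\]
where $d^2\zeta$ is area measure, is analytic for $|z|<2R$. It satisfies $|g-g_0|\le Ce^{-(\beta+3)R^2}$. Adding the first two identities gives
\begin{equation}\label{eq:quot}
|\tilde F-\rho_+F-gF|\le Ce^{-(\beta+1)R^2},\qquad|z|\le R .
\end{equation}
In particular,
\begin{equation}\label{eq:real}
|\tilde f(x)/f(x)-\rho_+-g(x)|\le Ce^{-\beta R^2},\qquad-R\le x\le R .
\end{equation}

\emph{Step 4: the quotient is small.} There is a constant $C_1$ such that, for $|z|\le R$ and $0\le x,y\le R$,
\[
|g(z)|\le C_1e^{(K+1)|z|^2},\qquad|g(x)|\le C_1e^{-\beta x^2},\qquad|g(iy)|\le C_1/|F(iy)| .
\]
The first bound follows from $|g_0|^2\le(|G_1|^2+|G_2|^2)/W$. The second follows from \eqref{eq:tails} and \eqref{eq:real} for $x\ge b$, and from the first bound for $x<b$. The third follows from \eqref{eq:quot} and \eqref{eq:growth}.

Put $u(z)=R^{-2}\log(|g(Rz)|/C_1)$. By (R),
\[
\int_0^1u^+(iy)\,dy\le R^{-3}\int_0^R\log(1/|F(iy)|)\,dy\to0\qquad(\varepsilon\to0).
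\]
For small $\varepsilon$, Lemma \ref{lem:quant} applies with constants $K+1$ and $\beta$. It gives $|g(z)|\le C_1e^{-\delta^2R^2}$ for $|z|\le\delta R$. Let $\eta=\exp\{-\min(1,\beta)\delta^2R^2\}$. This is a positive power of $\varepsilon$ whose exponent depends only on $K$ and $\beta$. By \eqref{eq:real},
\begin{equation}\label{eq:middle}
|\tilde f(x)/f(x)-\rho_+|\le C\eta,\qquad|x|\le\delta R .
\end{equation}

\emph{Step 5: conclusion.} We may assume $\delta R\geq b$. Comparing \eqref{eq:tails} and \eqref{eq:middle} at $x=-\delta R$ gives $|\rho_--\rho_+|\le C\eta$. We claim that
\[
|\tilde P(B)-\rho_+P(B)|\le C\eta\qquad\text{for every rectangle }B.
\]
For rectangles within $\{\pm z\ge\delta R\}$, this follows from (A3) and $\|\tilde Q-Q\|\le\varepsilon$. For rectangles within $\{|z|\le\delta R\}$, integrate the identity $\tilde f_S=(\tilde f/f)f_S+d_S/f$ and use \eqref{eq:middle} and \eqref{eq:D}. Every rectangle splits into at most three such pieces. Taking $B$ to be the whole space gives $|\rho_+-1|\le C\eta$, so $\|\tilde P-P\|\le C\eta$.

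Finally, $\theta_0=E[\sigma Z]$. Put $Z_T=\max\{-T,\min(Z,T)\}$. Under both distributions, $E|\sigma Z-\sigma Z_T|\le\Gamma EZ^2/T\le C/T$, and
\[
E[\sigma Z_T]=\int_0^\Gamma\!\!\int_0^T\{\Pr(\sigma>s,Z>t)-\Pr(\sigma>s,Z<-t)\}\,dt\,ds .
\]
Hence $|\tilde\theta_0-\theta_0|\le C(T\eta+1/T)$. Take $T=\eta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}(iii)]
Condition (R) holds by Proposition \ref{prop:sufficient}. We have $F_j=(1-\gamma_1-\gamma_2)(F_j^0+t_j)$, where $t_j=\gamma_j/(1-\gamma_1-\gamma_2)$. This change of variables is a diffeomorphism, so it suffices to treat almost every $t\in\R^2$.

For an integer $R\ge1$, put $r=e^{-2R^2}$ and $M=2e^{(R+2)^2/2}$. By Cauchy's estimate, $M$ bounds the first two derivatives of $F_j^0$ on $|z|\le R+1$. Call $t$ \emph{bad} if $\max_j|F_j^0(z)+t_j|\le r^2$ for some $|z|\le R$. Cover this disc by at most $CR^2/r^2$ discs of radius $r$ centred in it. If $z$ lies in the one with centre $z_0$, then for $j=1,2$,
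\[
|t_j+F_j^0(z_0)|\le2Mr,\qquad|t_j+F_j^0(z_0)+(F_j^0)'(z_0)(z-z_0)|\le2Mr^2 .
\]
The first inequality confines $t$ to a square of side $4Mr$. Choose a unit vector $e\in\C^2$ with $\sum_je_j(F_j^0)'(z_0)=0$. The second inequality gives $|\sum_je_j\{t_j+F_j^0(z_0)\}|\le3Mr^2$. One of the real vectors $\Re e$ and $\Im e$ has length at least $2^{-1/2}$, so $t$ also lies in a strip of width $CMr^2$. The square and the strip depend only on $z_0$.

The bad set thus has area at most $CR^2M^2r\le CR^2e^{(R+2)^2-2R^2}$, which is summable in $R$. By the Borel--Cantelli lemma, almost every $t$ satisfies $\max_j|F_j^0(z)+t_j|>e^{-4R^2}$ on $|z|\le R$ for all large $R$. As $4(|z|+1)^2\le5|z|^2+20$, this implies \eqref{eq:Cstar} with $K=5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For small $t>0$, let $H_t$ be the distribution of $(\theta+t\sigma,\sigma)$ when $H$ is reweighted by $e^{t\lambda}$. Since $e^{tz}\phi(z-\lambda)=e^{t\lambda+t^2/2}\phi(z-\lambda-t)$, we have $dP_t\propto e^{tz}dP$. The mean effect under $H_t$ is therefore $\theta_0+t\operatorname{Cov}(\sigma Z,Z)+O(t^2)$. Its second moment is below $\Gamma$ for small $t$.

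Let $T=(2\log n)^{1/2}+\operatorname{ess\,sup}|\lambda|$, and define $dQ_t\propto e^{-tz_T}dP_t$, where $z_T$ is $z$ clipped to $[-T,T]$. Then $dQ_t\propto e^{t(z-z_T)}dP$. For $t\le1$, the normal tail bound gives
\[
E|e^{t(Z-Z_T)}-1|\le E\big[e^{|Z|-T}1_{\{|Z|>T\}}\big]=o(1/n).
\]
The total variation distance between samples of size $n$ from $Q_t$ and from $P$ thus tends to zero.

The ratio $dQ_t/dP_t$ lies in $[e^{-2tT},e^{2tT}]$ and is constant on each of $\{z\ge T\}$ and $\{z\le-T\}$. For a small constant $c>0$, the pair $(H_t,Q_t)$ therefore belongs to $\M$ if $t=c/T$. It belongs to $\M_\beta$ if $t=ce^{-\beta T^2}/T=n^{-2\beta-o(1)}$. The pair $(H,P)$ belongs to both classes. Under $P$, a valid interval must then contain both mean effects with probability at least $1-2\alpha-o(1)$.
\end{proof}

\end{document}
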